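\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\side}{side}

\begin{document}

\title[Packing Hamilton cycles under a semi-exact degree condition]{Optimal packings of Hamilton cycles in digraphs under a semi-exact degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\beta>0$, let $n$ be large and let $\beta n\le k<n/2$. Suppose that the degree sequences of a digraph $G$ of order $n$ satisfy, for all $i<n/2$,
\begin{itemize}
\item[(i)] $d_i^+\ge\min\{i+k,n/2\}$ or $d^-_{n-i-k}\ge n-i$;
\item[(ii)] $d_i^-\ge\min\{i+k,n/2\}$ or $d^+_{n-i-k}\ge n-i$.
\end{itemize}
Christofides, Keevash, K\"uhn and Osthus proved that $G$ has a Hamilton cycle. We show that it has $\lfloor k/2\rfloor+1$ edge-disjoint Hamilton cycles. This is best possible for every such $k$ and every even $n$. The proof also determines, for large $n$, how many edge-disjoint Hamilton cycles are forced by any given minimum semidegree $\delta\ge n/2$. This confirms a conjecture of K\"uhn and Osthus.
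\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge3$. P\'osa and Chv\'atal extended this to degree sequences. For digraphs, Ghouila-Houri~\cite{GH} showed that minimum semidegree $n/2$ suffices, and Nash-Williams~\cite{NW75} proposed analogues of the theorems of P\'osa and Chv\'atal.

Let $d_1^+\le\dots\le d_n^+$ and $d_1^-\le\dots\le d_n^-$ be the outdegrees and indegrees of a digraph $G$. For an integer $1\le k<n/2$, say that $G$ \emph{satisfies $(N_k)$} if for all $1\le i<n/2$
\begin{itemize}
\item[(i)] $d_i^+\ge\min\{i+k,n/2\}$ or $d^-_{n-i-k}\ge n-i$;
\item[(ii)] $d_i^-\ge\min\{i+k,n/2\}$ or $d^+_{n-i-k}\ge n-i$.
\end{itemize}
Without the cap at $n/2$, this condition was shown to force a Hamilton cycle by K\"uhn, Osthus and Treglown~\cite{KOT} for linear $k$, and by Lo and Patel~\cite{LP} for $k\ge Cn^{26/27}$. Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} obtained the following `semi-exact' result.

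\begin{theorem}[\cite{CKKO}]\label{old}
For every $\beta>0$ there is $n_0$ such that, if $n\ge n_0$ and $\beta n\le k<n/2$, then every digraph of order $n$ satisfying $(N_k)$ is Hamiltonian.
\end{theorem}

Degree conditions of this kind often force many edge-disjoint Hamilton cycles. Nash-Williams~\cite{NW71} found linearly many under Dirac's condition. The exact number forced by a given minimum degree was determined in~\cite{KLO,CKLOT}, and Choi, Kang and Kim~\cite{CKK} recently determined the exact number in each large graph of minimum degree at least $n/2$. For digraphs, Nash-Williams~\cite{NW69} conjectured that Ghouila-Houri's condition gives two edge-disjoint Hamilton cycles when $n\ge5$, and Nin\v{c}\'ak~\cite{Nin} found a counterexample.

Write $\ham(G)$ for the maximum number of edge-disjoint Hamilton cycles in $G$. Our main result strengthens the conclusion of Theorem~\ref{old} without changing its hypothesis.

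\begin{theorem}\label{main}
For every $\beta>0$ there is $n_0$ such that, if $n\ge n_0$ and $\beta n\le k<n/2$, then every digraph $G$ of order $n$ satisfying $(N_k)$ has
\[\ham(G)\ge\lfloor k/2\rfloor+1.\]
\end{theorem}

For even $n$ this is best possible for every $k$, even among digraphs with $d_i^+,d_i^-\ge\min\{i+k,n/2\}$ for all $i$. For odd $n$ it is best possible up to $O(\sqrt n)$. Taking $k=\lceil n/2\rceil-1$ shows that Ghouila-Houri's condition gives $\lfloor (n+2)/4\rfloor$ edge-disjoint Hamilton cycles when $n$ is large.

An \emph{$r$-factor} is a spanning subdigraph with all indegrees and outdegrees equal to $r$. Let $\reg(G)$ be the largest $r$ for which $G$ has one. Clearly $\ham(G)\le\reg(G)$. The next theorem says that this is asymptotically the only obstruction to finding up to $k$ cycles. There are examples with $\ham(G)\le k+1$ and $\reg(G)\ge n/2-1$, so the term $k$ cannot be increased.

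\begin{theorem}\label{each}
For all $\beta,\eps>0$ there is $n_0$ such that, if $n\ge n_0$ and $\beta n\le k<n/2$, then every digraph $G$ of order $n$ satisfying $(N_k)$ has
\[\ham(G)\ge\min\{\reg(G),k\}-\eps n.\]
\end{theorem}

Let $\ham(n,\delta)$ and $\reg(n,\delta)$ be the minima of $\ham(G)$ and $\reg(G)$ over digraphs of order $n$ with minimum semidegree $\delta^0(G)=\delta$. K\"uhn and Osthus~\cite{KO2} showed that for $n/2\le\delta<n$,
\begin{equation}\label{formula}
\reg(n,\delta)=\left\lfloor\frac{\delta+\sqrt{n(2\delta-n)+\iota}}{2}\right\rfloor,
\end{equation}
where $\iota=1$ if $n-\delta$ is odd and $\iota=0$ otherwise. They proved that $\ham(G)=\reg(G)$ for large $G$ with $\delta^0(G)\ge(2-\sqrt2+\eps)n$, and conjectured that $\ham(n,\delta)=\reg(n,\delta)$ for all $\delta\ge n/2$. We prove this conjecture for large $n$, and also replace $2-\sqrt2$ by $1/2$.

\begin{theorem}\label{semi}
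For every $\eps>0$ there is $n_0$ such that the following hold for $n\ge n_0$.
\begin{itemize}
\item[(i)] $\ham(n,\delta)=\reg(n,\delta)$ whenever $n/2\le\delta<n$.
\item[(ii)] Every digraph $G$ of order $n$ with $\delta^0(G)\ge(1/2+\eps)n$ has $\ham(G)=\reg(G)$.
\end{itemize}
\end{theorem}

As in~\cite{CKKO}, the main difficulty comes from the cap at $n/2$, which allows a very sparse cut. An optimal packing may need every edge of this cut, so these edges must be shared out exactly among the cycles. We do not use Theorem~\ref{old} in the proof.

Sections~2--4 contain notation, consequences of the degree condition, the extremal examples and the results on expanders that we need. Section~5 outlines the proof. Section~6 treats digraphs with no sparse cut, and Sections~7--9 treat the others. The theorems are deduced in Section~10, and Section~11 states what remains open.

\section{Notation}

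Digraphs have no loops or repeated edges, but may have $2$-cycles. Write $V=V(G)$, $h=\lceil n/2\rceil$ and $\ol S=V\sm S$. For possibly overlapping sets $S,T\subseteq V$, let $E(S,T)$ be the set of edges from $S$ to $T$, and put
\[e(S,T)=|E(S,T)|,\qquad t(S,T)=|S|+|T|-n.\]
We also regard $G$ as a bipartite graph: each vertex $z$ has an \emph{out-copy} $z^+$ and an \emph{in-copy} $z^-$, and an edge $xy$ joins $x^+$ to $y^-$. A \emph{linear forest} is a spanning union of vertex-disjoint directed paths, some of which may be single vertices. It \emph{covers} a copy if one of its edges is incident with that copy.

We prove each theorem by considering a sequence of counterexamples with $n\to\infty$. Thus all objects depend on $n$, all statements are for large $n$, and we pass to subsequences when convenient. In particular, a nonnegative quantity can be taken to be either $o(n)$ or $\Omega(n)$. Error terms are uniform over the indices involved.

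\section{Preliminaries}

If $F$ is an $r$-factor of $G$, then $e_F(S,T)-e_F(\ol S,\ol T)=r\,t(S,T)$, and so
\begin{equation}\label{slack}
e(S,T)-r\,t(S,T)=e_{G-F}(S,T)+e_F(\ol S,\ol T).
\end{equation}
Conversely, by the max-flow min-cut theorem, $G$ has an $r$-factor if $e(S,T)\ge r\,t(S,T)$ for all $S,T$.

Condition $(N_k)$ is unchanged by reversing all edges. So when estimating $e(S,T)$ we may assume that $|S|\le|T|$.

\begin{lemma}\label{count}
Suppose that $G$ satisfies $(N_k)$. Let $S,T\subseteq V$ and put $s=|S|$, $q=|\ol T|$, $A=s-h$, $B=h-q$ and $t=t(S,T)=A+B$.
\begin{itemize}
\item[(i)] $e(S,T)\ge(s-i)(i+k-q)$ for all integers $i$ with $\max\{0,q-k\}\le i\le\min\{s,h-k\}$.
\item[(ii)] If $|S|\le|T|$ and $t>0$, then either $e(S,T)\ge kt$, or $0<A\le B<k$ and
\[e(S,T)\ge(k+A)B=kt-A(k-B)\ge(k/2+t/4)t.\]
\end{itemize}
In particular $\reg(G)\ge\lfloor k/2\rfloor$. Moreover $\delta^0(G)\ge k+1$.
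\end{lemma}

\begin{proof}
Taking $i=1$ in $(N_k)$, either $d_1^+\ge k+1$ or $k+2$ vertices have indegree $n-1$. Both give $d_1^+\ge k+1$, and indegrees are similar. This proves the last assertion, and (i) for $i=0$.

Let $1\le i\le h-k$. If $d_i^+\ge i+k$, then $s-i+1$ vertices of $S$ each have at least $i+k-q$ outneighbours in $T$. Otherwise $i+k+1$ vertices have indegree at least $n-i$. At least $i+k+1-q$ of them lie in $T$, and each has at least $s-i$ inneighbours in $S$. This proves (i).

In (ii) we have $A\le B$, since $s+q\le n$. If $B\ge k$, take $i=q$ to get $e(S,T)\ge kt$. If $B<k$, take $i=h-k$ to get $e(S,T)\ge(k+A)B=kt-A(k-B)$, which is at least $kt$ when $A\le0$. Finally,
\[(k+A)B-kt/2=k(B-A)/2+AB\ge Bt/2\ge t^2/4.\qedhere\]
\end{proof}

Most of our examples are variants of a construction of Babai (see~\cite{KO2}). Choose a set $K$ with $|K|>n/2$, include all edges between $K$ and $\ol K$ in both directions, and add some edges inside $K$. Then
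\begin{equation}\label{babai}
\reg(G)\le e(K,K)/(2|K|-n).
\end{equation}
For even $n$, take $|K|=n/2+1$ and add a cycle of length $k+2$. Exactly $n/2-k-1$ vertices have indegree and outdegree $n/2-1$, and all other degrees are at least $n/2$. So $d_i^\pm\ge\min\{i+k,n/2\}$ for all $i$, while $\ham(G)\le\lfloor k/2\rfloor+1$.

For odd $n$, let $u=\lceil\sqrt k\,\rceil$, take $|K|=h+u-1$ and add a $u$-regular digraph on $\min\{k+2u,|K|\}$ vertices. The same degree condition holds, and $\ham(G)\le k/2+O(\sqrt k)$.

For Theorem~\ref{each}, take complete digraphs on disjoint sets $V_1,V_2$ of size $n/2$. Add all edges from $V_2$ to $V_1$, and $k+1$ disjoint edges from $V_1$ to $V_2$. This digraph satisfies $(N_k)$ and has $\reg(G)\ge n/2-1$, but $\ham(G)\le k+1$.

\section{Expansion}

A digraph of order $n$ is a \emph{robust $(\nu,\tau)$-outexpander} if, whenever $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices each have at least $\nu n$ inneighbours in $S$. Part (i) below is due to K\"uhn, Osthus and Treglown~\cite{KOT}, and part (ii) to K\"uhn and Osthus~\cite{KO1}.

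\begin{theorem}\label{robust}
For every $\alpha>0$ there is $\tau>0$ such that for every $\nu>0$ the following holds for large $n$. Let $G$ be a robust $(\nu,\tau)$-outexpander of order $n$ with $\delta^0(G)\ge\alpha n$.
\begin{itemize}
\item[(i)] $G$ is Hamiltonian.
\item[(ii)] If $G$ is regular, then its edges can be partitioned into Hamilton cycles.
\end{itemize}
\end{theorem}

Consider a sequence of bipartite graphs whose classes both have size $m+o(n)$, where $m=\Omega(n)$. A \emph{sparse cut} is a pair $(S,T)$ of subsets, one of each class, such that
\[|S|,|T|=\Omega(n),\qquad |S|+|T|\ge m-o(n),\qquad e(S,T)=o(n^2).\]
The sequence is \emph{expanding} if no subsequence has a sparse cut. For digraphs we use the bipartite graph of copies, with $m=n$.

If a digraph sequence is expanding, then for every $\tau$ there is $\nu$ such that it eventually consists of robust $(\nu,\tau)$-outexpanders. Indeed, otherwise we find violating sets $S$ with $\nu\to0$, and the vertices with fewer than $\nu n$ inneighbours in $S$ form the other half of a sparse cut.

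The next lemma is the contraction argument of~\cite[Section~7]{CKKO}.

\begin{lemma}\label{link}
Let $H$ be an expanding bipartite graph with classes $X,Y$ of equal size and minimum degree $\Omega(n)$. For every bijection $\pi:Y\to X$ there is a perfect matching $\mu:X\to Y$ of $H$ such that $\mu\circ\pi$ is a cyclic permutation of $Y$.
\end{lemma}

\begin{proof}
Define a digraph on $Y$ with an edge $yy'$ whenever $y\ne y'$ and $\pi(y)y'\in E(H)$. It is expanding and has minimum semidegree $\Omega(n)$. A Hamilton cycle given by Theorem~\ref{robust}(i) defines $\mu$.
\end{proof}

\begin{lemma}\label{middle}
If $G$ satisfies $(N_k)$ with $k=\Omega(n)$, then both sets of any sparse cut of $G$ have size $n/2+o(n)$.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, some sparse cut $(S,T)$ has $q=|\ol T|\le n/2-\Omega(n)$. We have $|S|=\Omega(n)$ and $|S|\ge q-o(n)$. For a small constant $c>0$, apply Lemma~\ref{count}(i) with $i=\max\{0,q-k+\lceil cn\rceil\}$. Both factors are $\Omega(n)$, a contradiction.
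\end{proof}

\section{Overview of the proof}

Suppose that we want $r$ edge-disjoint Hamilton cycles, where $r\le k-\Omega(n)$. If $G$ is expanding and has an $r$-factor, we show that it has an expanding $r$-factor. Theorem~\ref{robust}(ii) then finishes the proof.

Otherwise a sparse cut divides the copies into two \emph{sides}, each inducing an expanding bipartite graph. Following the general scheme of~\cite{CKLOT}, we first find $r$ small path systems and then extend them. Each path system must leave equally many out-copies and in-copies uncovered on each side. It must also contain a path that starts on one side and ends on the other.

Some exceptional copies have many neighbours on both sides, and we cannot afford to waste either set of edges. We therefore let their side depend on the cycle. We first choose how often each of them takes each side, then distribute these choices among the cycles, and only then choose actual edges. To extend the path systems we use long linear forests and two applications of Lemma~\ref{link}.

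\section{The expanding case}

Given $r$, call $(S,T)$ \emph{tight} if $|S|,|T|=\Omega(n)$ and $e(S,T)\le r\,t(S,T)+o(n^2)$.

\begin{lemma}\label{expfactor}
Suppose that $G$ has an $r$-factor, where $r=\Omega(n)$, and that every tight pair $(S,T)$, along any subsequence, satisfies
\begin{equation}\label{tight}
n/2+\Omega(n)\le|S|,|T|\le n/2+r.
\end{equation}
Then $\ham(G)\ge r$.
\end{lemma}

\begin{proof}
For $X,Y\subseteq V$ write $\partial(X,Y)=E(X,\ol Y)\cup E(\ol X,Y)$.

\medskip\noindent
\textbf{Claim.} \emph{If $|X|,|\ol X|=\Omega(n)$, then some $r$-factor has $\Omega(n^2)$ edges in $\partial=\partial(X,Y)$.}

\smallskip
Choose an $r$-factor $F$ maximizing $|F\cap\partial|$, and suppose that this number is $o(n^2)$. As $F$ is regular, $|Y|=|X|+o(n)$ and $|\ol Y|\ge r-o(n)$.

Define a weighted digraph on the copies. An edge $xy\in G-F$ gives an arc from $x^+$ to $y^-$ of weight $\mathbf 1_{xy\in\partial}$. An edge $xy\in F$ gives an arc from $y^-$ to $x^+$ of weight $-\mathbf 1_{xy\in\partial}$. By the choice of $F$, no cycle has positive weight. Let $p(v)$ be the maximum weight of a walk starting at $v$. Then
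\begin{equation}\label{pot}
p(x^+)-p(y^-)\ge\mathbf 1_{xy\in\partial}\quad(xy\in G-F),\qquad
p(x^+)-p(y^-)\le\mathbf 1_{xy\in\partial}\quad(xy\in F).
\end{equation}

Call a pair $(S,T)$ \emph{critical} if the quantity in~\eqref{slack} is $o(n^2)$. Such a pair has $t(S,T)\ge-o(n)$. So either $|S|,|\ol T|=o(n)$, or $|T|,|\ol S|=o(n)$, or it is tight. In particular, each of its two sets has size $o(n)$ or at least $n/2+\Omega(n)$.

Let $S_\ell=\{x:p(x^+)\le\ell\}$ and $T_\ell=\{y:p(y^-)>\ell\}$. By~\eqref{pot}, all edges from $S_\ell$ to $T_\ell$ lie in $F$, and all edges of $F$ from $\ol{S_\ell}$ to $\ol{T_\ell}$ lie in $\partial$. Thus every pair $(S_\ell,T_\ell)$ is critical.

Take the least $\ell$ with $|S_\ell|\ge n/2$, and put $(S,T)=(S_\ell,T_\ell)$. Then $S_{\ell-1}$ and $\ol{T_{\ell-1}}$ have size $o(n)$. So $p$ equals $\ell$ on all but $o(n)$ of the out-copies of $S$ and the in-copies of $\ol T$. By~\eqref{pot}, only $o(n^2)$ edges of $\partial$ go from $S$ to $\ol T$. It now follows from~\eqref{slack} that both
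\[(S\cap X,\ T\cup\ol Y)\qquad\text{and}\qquad(S\sm X,\ T\cup Y)\]
are critical. Their first sets are disjoint, so one of them has size $o(n)$. Replacing $(X,Y)$ by $(\ol X,\ol Y)$ if necessary, we may assume that $|S\sm X|=o(n)$. Then $|X|\ge n/2+\Omega(n)$ and $|\ol Y\sm T|=o(n)$. In particular $(S,T)$ is tight, so $|T|>n/2$.

Take the largest $\ell'$ with $|T_{\ell'}|\ge n/2$, and put $T'=T_{\ell'}\subseteq T$. Then $|T'|\ge n/2+\Omega(n)$. The same argument with edges reversed shows that $T'\cap Y$ or $T'\sm Y$ has size $o(n)$. It must be $T'\sm Y$, since $|\ol Y|<n/2$. Hence
\[|T|\ge|T'|+|\ol Y|-o(n)\ge n/2+r+\Omega(n).\]
This contradicts~\eqref{tight} and proves the claim.

\medskip
Next we show that for every convex combination $w$ of $r$-factors there is an $r$-factor $F$ with
\begin{equation}\label{round}
e_F(S,T)=w(E(S,T))+o(n^2)\quad\text{for all }S,T.
\end{equation}
First let $w$ be the average of two factors. Their symmetric difference is a bipartite graph with even degrees. Decompose it into cycles, removing $4$-cycles for as long as possible, so that only $O(n^{3/2})$ edges lie in longer cycles. Keep the common edges of the two factors, and from each cycle keep one of its two perfect matchings, chosen independently at random. This gives an $r$-factor. By Hoeffding's inequality and a union bound over the $4^n$ pairs $S,T$, we can make the error in~\eqref{round} $O(n^{5/3})$.

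For general $w$, let $m=\lceil\log n\rceil$. The average of $2^m$ independent random factors with mean $w$ has expected $\ell_1$-distance at most $2^{-m/2}n^2$ from $w$. Combining these factors in pairs, in $m$ stages, gives~\eqref{round}.

Finally, let $w$ maximize $\Phi(w)=\sum_e\sqrt{w(e)}$ over all convex combinations of $r$-factors, and take $F$ as in~\eqref{round}. Suppose that $F$ has a sparse cut $(S,T)$. Since $F$ is regular, also $e_F(\ol S,\ol T)=o(n^2)$. So $\partial=\partial(S,\ol T)$ has $w(\partial)=o(n^2)$, and therefore $\sum_{e\in\partial}\sqrt{w(e)}=o(n^2)$. By the claim, some $r$-factor $F'$ has at least $cn^2$ edges in $\partial$, where $c>0$ is fixed. For $\lambda=c^2/4$ we get
\[\Phi\big((1-\lambda)w+\lambda\mathbf 1_{F'}\big)\ge(1-\lambda)\Phi(w)+\sqrt\lambda\,cn^2-o(n^2)>\Phi(w),\]
because $\Phi(w)\le n^2$. This is impossible. So $F$ is expanding, and Theorem~\ref{robust}(ii) applies.
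\end{proof}

\begin{lemma}\label{expcase}
Suppose that $G$ satisfies $(N_k)$, is expanding and has an $r$-factor, where $r=\Omega(n)$ and $k-r=\Omega(n)$. Then $\ham(G)\ge r$.
\end{lemma}

\begin{proof}
Let $(S,T)$ be tight, with $|S|\le|T|$. It is not a sparse cut, so $t=t(S,T)=\Omega(n)$. Thus the second alternative of Lemma~\ref{count}(ii) holds, and
\[(k-r)B-A(r-B)=(k+A)B-rt\le o(n^2).\]
As $B\ge t/2$, both $A$ and $r-B$ are $\Omega(n)$. This gives~\eqref{tight}, and Lemma~\ref{expfactor} applies.
\end{proof}

\section{Structure: the two sides and the exceptional set}

This section and the next two prove the following lemma.

\begin{lemma}\label{cutcase}
Fix $\eps>0$. Suppose that $G$ satisfies $(N_k)$ and has a sparse cut, that $\eps n\le r\le k-\eps n$, and that one of the following holds:
\begin{itemize}
\item[(a)] $r\le k/2+1$;
\item[(b)] $r\le\reg(G)-\eps n$;
\item[(c)] $\delta=\delta^0(G)$ satisfies $n/2\le\delta\le n/2+o(n)$, and $r\le\reg(n,\delta)$.
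\end{itemize}
Then $\ham(G)\ge r$.
\end{lemma}

Put $\rho=\eps/1000$ and $\gamma=\rho/100$.

\subsection{The sides}
Let $(X_1,Y_2)$ be a sparse cut, and put $X_2=\ol{X_1}$ and $Y_1=\ol{Y_2}$. By Lemma~\ref{middle}, all four sets have size $n/2+o(n)$. Initially, \emph{side $i$} consists of the out-copies of $X_i$ and the in-copies of $Y_i$.

\begin{lemma}\label{sides}
The bipartite graph induced by each side is expanding. It has a subgraph with maximum degree at most $k$ and $kn/2-o(n^2)$ edges.
\end{lemma}

\begin{proof}
Let $S\subseteq X_1$ and $T\subseteq Y_1$. Then $e(S,T)=e(S,T\cup Y_2)-o(n^2)$, so a sparse cut of side $1$ would contradict Lemma~\ref{middle}. Now apply Lemma~\ref{count}(ii) to $(S,T\cup Y_2)$. The smaller of these two sets has size at most $n/2+o(n)$, so
\[e(S,T)\ge k(|S|+|T|-n/2)-o(n^2).\]
Hence $k|X_1\sm S|+k|Y_1\sm T|+e(S,T)\ge kn/2-o(n^2)$, and the max-flow min-cut theorem gives the subgraph. For side $2$, use $(S\cup X_1,T)$ instead.
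\end{proof}

A vertex is \emph{mixed} if its two copies are on different sides. We distinguish two cases, and record the case by a number $\theta$.
\begin{itemize}
\item[$(\star)$] There are $\Omega(n)$ mixed vertices. Put $\theta=0$.
\item[$(\star\star)$] There are $o(n)$ mixed vertices. Put $\theta=1$.
\end{itemize}

\subsection{The exceptional set}
Put a vertex into $V_0$ if one of its copies has fewer than $k-\gamma n$ neighbours on its own side, or lies in more than $\gamma n/2$ edges of $E(X_1,Y_2)$. If $e(X_2,Y_1)=o(n^2)$, apply the latter rule to $E(X_2,Y_1)$ as well. In case $(\star\star)$, also put the mixed vertices into $V_0$. By Lemma~\ref{sides}, $|V_0|=o(n)$. Vertices in $V_0$ and their copies are \emph{exceptional}, and the others are \emph{typical}.

An exceptional copy is \emph{free} if it has at least $\rho n$ typical neighbours on each side. All other copies are \emph{fixed}. Move each fixed exceptional copy to the side containing most of its typical neighbours. Since $\delta^0(G)>k$,
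\begin{equation}\label{own}
\text{each fixed copy has at least $k-2\rho n$ typical neighbours on its side.}
\end{equation}

For $\{i,i'\}=\{1,2\}$, let $E_{ii'}$ be the set of edges from fixed out-copies on side $i$ to fixed in-copies on side $i'$. Then $|E_{12}|=o(n^2)$. If $e(X_2,Y_1)=\Omega(n^2)$, we thin out $E_{21}$: split its edges between typical copies into $n$ matchings, and keep only the $\lfloor\gamma n/2\rfloor$ largest. In this situation we still have $|E_{21}|=\Omega(n^2)$.

The edges of $E_{12}\cup E_{21}$ are called \emph{crossing}. Each copy lies in at most $2\rho n$ of them. A fixed copy is \emph{good} if it lies in at most $\gamma n$ of them. All typical copies are good.

For a free copy $v$, let $d_i(v)$ be its number of good neighbours on side $i$, and put $c_i(v)=\min\{d_i(v)-\theta,r\}$. For a fixed copy $v$, put $c_i(v)=r$ if $v$ is on side $i$, and $c_i(v)=0$ otherwise. Note that $c_1(v)+c_2(v)\ge r$ for every copy. We will place $v$ on side $i$ for at most $c_i(v)$ of the cycles. We will use at most
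\[U=\max\{0,|E_{12}|-200\theta\rho n\}\qquad\text{and}\qquad D=\max\{0,|E_{21}|-200\theta\rho n\}\]
edges of $E_{12}$ and $E_{21}$ respectively.

\subsection{Two inequalities}
The first inequality below will let us balance the sides, and the second will let us connect them.

\begin{lemma}\label{bounds}
The following statements hold. They also hold with the sides exchanged and $D$ in place of $U$.
\begin{itemize}
\item[(i)] $U+\sum_{z\in V}\big(c_2(z^+)+c_1(z^-)-r\big)\ge0$.
\item[(ii)] In case $(\star\star)$, $U+\sum_{z\ne z_0}\min\{c_2(z^+),c_1(z^-)\}\ge r$ for every $z_0\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e(X_2,Y_1)=\Omega(n^2)$, the exchanged statements are immediate, as $D=\Omega(n^2)$ and the sum in (i) is at least $-o(n^2)$. Otherwise the two sides play symmetric roles. So it suffices to prove the statements as written.

(i) Let $S=\{z:c_2(z^+)<r\}$ and $T=\{z:c_1(z^-)<r\}$. These agree with $X_1$ and $Y_2$ outside $V_0$. Use the notation $s,q,A,B,t$ of Lemma~\ref{count}, so that $|A|,|B|=o(n)$. Let $E'$ consist of those edges of $E(S,T)$ that join two fixed copies, or a free copy and a good copy. By the definition of the $c_i$, the left side of (i) is at least $|E'|-rt-201\theta\rho n$. So we need
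\begin{equation}\label{need}
|E'|\ge rt+201\theta\rho n.
\end{equation}
This is clear for $t<0$, so let $t\ge0$. Every out-copy of $S$ and every in-copy of $T$ has the following two properties.
\begin{itemize}
\item It lies in at most $r+o(n)$ edges of $E(S,T)$.
\item Either all of these edges belong to $E'$ (if the copy is good), or at least $\gamma n$ of them do (if it is not).
\end{itemize}
By symmetry assume that $|S|\le|T|$, so $A\le B$ and $B\ge0$. Apply part (i) of $(N_k)$ with $i=h-k$. Its second alternative would give $h+1$ vertices of indegree at least $n-h+k$. One of these would lie in $T$ and have at least $k+A$ inneighbours in $S$, contrary to the first property. So at least $k+A+1$ vertices of $S$ have outdegree at least $h$. Each has at least $B$ outneighbours in $T$, and at least $B+1$ if it is not itself in $T$. In case $(\star\star)$ we have $|S\cap T|=o(n)$. The second property therefore gives
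\begin{equation}\label{high}
|E'|\ge(k+A+1)B+\theta(k-o(n)).
\end{equation}
This proves~\eqref{need} when $t=0$. For $t\ge1$ we use (a), (b) or (c).

Suppose that (a) holds. If $A\ge1$, then $(k+A+1)B\ge(k+2)t/2\ge rt$. If $A\le0$, then $B\ge t$ and $k+A+1\ge r$. In both cases~\eqref{high} gives~\eqref{need}.

Suppose that (b) holds. Each edge of $E(S,T)\sm E'$ joins a free copy to an exceptional copy. Such a free copy lies in at most $|V_0|$ of these edges, and is joined by $E'$ to at least $\rho n$ typical copies. So $|E'|\ge(1-o(1))e(S,T)\ge(r+\eps n/2)t$, which gives~\eqref{need}.

Suppose that (c) holds. Arguing as for~\eqref{high}, but with all vertices of $S$, we get $|E'|\ge s(\delta-q)+\theta(s-o(n))$. It remains to show that $s(\delta-q)\ge rt$. Put $g(x)=x(\delta-n+x)$. Then
\[g(x)\ge r(2x-n)\quad\text{for all integers }n/2\le x\le n.\]
For $x\le\delta$ this holds because $r\le x$. For $x>\delta$ it follows from~\eqref{babai}, with a $(\delta-n+x)$-regular digraph on a set $K$ of size $x$. Let $\sigma=(n+t)/2$. Since $\delta-q=o(n)$, increasing both $s$ and $q$ by one decreases $s(\delta-q)$. Repeating this until $s=\lfloor\sigma\rfloor$ gives
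\[s(\delta-q)\ge\lfloor\sigma\rfloor(\delta-n+\lceil\sigma\rceil)\ge\tfrac12\big(g(\lfloor\sigma\rfloor)+g(\lceil\sigma\rceil)\big)\ge rt.\]

(ii) We may assume that every term of the sum is less than $r$. Put each $z\ne z_0$ into $W_1$ if $c_2(z^+)\le c_1(z^-)$, and into $W_2$ otherwise. Then $W_1\subseteq S$ and $W_2\subseteq T$, and $W_i$ contains the typical vertices of side $i$ other than $z_0$. The number of edges from $W_1$ to $W_2$ with a typical end is at most
\[|E_{12}|+\sum_{z\ne z_0}\min\{c_2(z^+),c_1(z^-)\}+2|V_0|.\]
As $k\ge r+\eps n$, it suffices to find $k-o(n)$ such edges.

By symmetry assume that $|W_1|\le|W_2|$, so $|W_1\cup\{z_0\}|\le h$. Again use $(N_k)$ with $i=h-k$. In the first alternative, $k-o(n)$ typical vertices of $W_1$ have outdegree at least $h$, and each sends an edge to $W_2$. In the second, some vertex of $W_2$ has indegree at least $n-h+k$, and so has $k-o(n)$ typical inneighbours in $W_1$.
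\end{proof}

\section{The path systems}

Given a side for every copy, define the \emph{value} of a path from $x$ to $y$ to be $\side(y^+)-\side(x^-)$. In particular this defines the value of a vertex. Give an edge $xy$ the \emph{weight} $\side(y^-)-\side(x^+)$. The value of a path is then the sum of the values of its vertices and the weights of its edges.

\begin{lemma}\label{forests}
There are edge-disjoint linear forests $M_1,\dots,M_r$ in $G$, each with $o(n)$ edges, such that for every $j$:
\begin{itemize}
\item[(i)] $M_j$ covers all free copies;
\item[(ii)] on each side, $M_j$ leaves equally many out-copies and in-copies uncovered;
\item[(iii)] some path of $M_j$ has nonzero value.
\end{itemize}
\end{lemma}

\begin{proof}
We refer to the indices $j$ as \emph{rounds}. Each free copy will be given a side in each round. Note that (ii) says exactly that the values of the paths of $M_j$ sum to zero.

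\medskip\noindent
\textbf{Step 1.} \emph{Choosing the totals.}
We choose the number $a_z$ of rounds in which $z^+$ is on side $2$, the number $b_z$ in which $z^-$ is on side $1$, and the numbers $u,d$ of edges taken from $E_{12},E_{21}$. These are integers with
\[r-c_1(z^+)\le a_z\le c_2(z^+),\quad r-c_2(z^-)\le b_z\le c_1(z^-),\quad 0\le u\le U,\quad0\le d\le D.\]
Put $p_z=\min\{a_z,b_z\}$ and $q_z=r-\max\{a_z,b_z\}$, and let
\[P=u+\sum_zp_z,\qquad Q=d+\sum_zq_z.\]
Then $P-Q=u-d+\sum_z(a_z+b_z-r)$. By Lemma~\ref{bounds}(i), this can be made nonnegative and can be made nonpositive. Changing one variable by one at a time, we reach $P=Q$.

In case $(\star\star)$ we can also arrange that $P=Q\ge r$. Indeed, suppose that $P<r$ and $P+Q<2r$. A vertex with $a_z=b_z$ contributes $r$ to $P+Q$, so there is at most one such vertex. By Lemma~\ref{bounds}(ii), either $u<U$, or some $z$ with $a_z\ne b_z$ has $p_z<\min\{c_2(z^+),c_1(z^-)\}$. Increase $u$, or the smaller of $a_z$ and $b_z$, by one. This increases $P$ by one and leaves $Q$ unchanged. The same argument applies to $Q$, so we can increase $P$ and $Q$ alternately until they reach $r$.

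Finally, decrease $u$ and $d$ equally until $\min\{u,d\}\le\theta r$. This preserves the properties just obtained. We have $u\le|E_{12}|=o(n^2)$, and $P=Q$ then gives $d=o(n^2)$.

\medskip\noindent
\textbf{Step 2.} \emph{Distributing the totals.}
For each vertex $z$, make a list of $r$ choices of sides for $(z^+,z^-)$ that has the totals $a_z,b_z$ and gives $z$ the value $1$ exactly $p_z$ times and the value $-1$ exactly $q_z$ times. Make two more lists by writing $u=\sum u_j$ and $d=\sum d_j$, each as a sum of $r$ nonnegative integers differing by at most one. We must assign the entries of each list to the rounds.

Let $P_j$ be $u_j$ plus the number of vertices of value $1$ in round $j$. Let $Q_j$ be $d_j$ plus the number of vertices of value $-1$. We want $P_j=Q_j\ge\theta$ for all $j$.

In case $(\star)$, start with any assignment. In case $(\star\star)$, use $P=Q\ge r$ to select $r$ entries contributing to $P$ and $r$ entries contributing to $Q$. Each list contains at most $r$ selected entries. So by Hall's theorem the two selections can be paired off, with each pair coming from two different lists. Give one pair to each round and assign the other entries arbitrarily. Now $P_j,Q_j\ge1$ for all $j$.

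Suppose that $P_j>Q_j$ for some $j$. Then $P_{j'}<Q_{j'}$ for some $j'$. By exchanging between these rounds the side of one free copy, or the entries of the $u$-list, or those of the $d$-list, we can decrease $P_j-Q_j$ by one and increase $P_{j'}-Q_{j'}$ by one. Among the four numbers, only $P_j$ and $Q_{j'}$ can decrease, and by at most one. So all remain at least $\theta$. Repeating this gives $P_j=Q_j\ge\theta$ for all $j$.

\medskip\noindent
\textbf{Step 3.} \emph{Choosing the crossing edges.}
In case $(\star\star)$, \emph{protect} one vertex of nonzero value in each round that has one. For round $j$ we choose $u_j$ edges of $E_{12}$ and $d_j$ edges of $E_{21}$. These will be vertex-disjoint and will avoid the protected vertex, and no edge will be chosen twice. Recall that each vertex lies in at most $\Delta=4\rho n\le r/250$ crossing edges.

Assume that $d\le u$, the other case being symmetric, and that $u>0$. Then $d_j\le\theta$. If $d>0$, then $|E_{21}|\ge d+50\Delta$, so the edges of $E_{21}$ can be chosen greedily. Let $Z_j$ consist of the protected vertex and the ends of the edge just chosen for round $j$, where these exist. Thus $|Z_j|\le3\theta$.

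Choose disjoint sets $I_j\subseteq E_{12}$, where $I_j$ consists of at most $u_j$ vertex-disjoint edges avoiding $Z_j$, so that $\sum|I_j|$ is maximal. Suppose that $|I_j|<u_j$ for some $j$. Then more than $50\theta\Delta$ edges of $E_{12}$ are unused. Put $m=\lceil u/r\rceil$, and call an edge of $E_{12}$ \emph{blocked} if it meets $Z_j$ or an edge of $I_j$. At most $(3\theta+2m-2)\Delta$ edges are blocked, and by maximality they include all unused edges. Hence $m\ge2$.

At most $30\theta$ vertices lie in $r/10$ or more of the sets $Z_1,\dots,Z_r$. So some unused edge $e$ avoids all these vertices. Then $e$ meets $Z_{j'}$ or an edge of $I_{j'}$ for at most $r/5+2\Delta\le r/4$ rounds $j'$. These rounds contain at most $mr/4$ of the chosen edges. On the other hand,
\[|E_{12}|>(m-1)r\ge mr/4+(2m+1)\Delta.\]
So some unblocked edge $e'$ belongs to $I_{j'}$ for one of the other rounds $j'$. Move $e'$ to $I_j$ and put $e$ into $I_{j'}$. This contradicts maximality.

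Let $M_j$ consist, for now, of the edges chosen for round $j$. Since $P_j=Q_j$, the values of its paths sum to zero. In case $(\star\star)$ some path has nonzero value: either the protected vertex or, if there is none, a crossing edge, which then exists because $P_j\ge1$.

\medskip\noindent
\textbf{Step 4.} \emph{Covering the free copies.}
Consider a free copy $v$ and a side $i$, and let $J$ be the set of rounds in which $v$ is on side $i$. Let $\Lambda$ and $\Lambda'$ be the sets of typical and of exceptional good neighbours of $v$ on side $i$. Then
\[|\Lambda|\ge\rho n\qquad\text{and}\qquad|J|\le|\Lambda|+|\Lambda'|-\theta.\]
We join $v$ to a different member of $\Lambda\cup\Lambda'$ in each round of $J$. These edges have weight zero, so the values of the paths will still sum to zero.

First, for each pair $(v,i)$ with $|J|>|\Lambda|$, we add $|J|-|\Lambda|$ edges to $\Lambda'$, one at a time. At each stage take $1+\theta$ members of $\Lambda'$ not yet used for $v$. Choose a round of $J$ in which these copies are uncovered, and in which no edge inside $V_0$ meets their vertices or the vertex of $v$. Since the copies are good, this excludes at most $2\gamma n+o(n)<|J|$ rounds. Each typical vertex still lies in at most one edge of this round. So the path containing $v$ has no other exceptional vertex, and the new edge creates no cycle.

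In case $(\star\star)$ we must also keep a path of nonzero value. There are at least two such paths, as the values sum to zero. We can lose them all only if there are exactly two and the new edge joins them. This happens for at most one of our two candidate edges, and we use the other.

When all these edges have been added, consider the pairs $(v,i)$ again in turn. At most $|\Lambda|$ rounds of $J$ remain. We match them to distinct members of $\Lambda$, where a copy is available in a round if its vertex is so far isolated in that round. Each member of $\Lambda$ is unavailable in at most $3\gamma n$ rounds. In each round only $o(n)$ members are unavailable. So any nonempty set of rounds has at least $|\Lambda|-o(n)>3\gamma n$ available members, and a set of more than $3\gamma n$ rounds has all of $\Lambda$. Hall's theorem gives the matching, and the new edges create no cycle.

Now (i) and (ii) hold. In case $(\star\star)$, typical vertices have value zero, so the last edges preserve (iii). In case $(\star)$, some typical mixed vertex is isolated in $M_j$, and this gives (iii).
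\end{proof}

\section{Completing the cycles}

We now finish the proof of Lemma~\ref{cutcase}. Let $H_i$ be the bipartite graph induced by the fixed copies on side $i$. By Lemma~\ref{sides} and~\eqref{own}, it is expanding and has minimum degree at least $r+\eps n/2$. Moreover, $H_1\cup H_2$ has a subgraph $K$ with maximum degree at most $k$ and $kn-o(n^2)$ edges.

Form $\Gamma\subseteq H_1\cup H_2$ by including each edge independently with probability $\rho$. By the Chernoff bound we may assume the following.
\begin{itemize}
\item The digraph $K'=K-\Gamma-\bigcup_jM_j$ has $\kappa n-o(n^2)$ edges and all indegrees and outdegrees at most $\kappa$, where $\kappa=(1-\rho)k+o(n)\ge r+\eps n/2$.
\item Each $\Gamma\cap H_i$ is expanding. So there is a constant $0<\nu<1$ such that $e_\Gamma(S,T)\ge2\nu n^2$ whenever $S,T$ are subsets of the two classes of $H_i$ with $|S|,|T|\ge\eps n/4$ and $|S|+|T|\ge n/2-\nu n$.
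\end{itemize}

\subsection{Long linear forests}
We use Alon's colouring argument for linear arboricity (see~\cite[Section~5.5]{AS}). Take a prime $p$ of order $\log n$ and colour the vertices randomly with $\mathbb Z_p$. We may assume that each colour class has size at most $2n/p$, and that each copy has at most $\kappa/p+n^{2/3}$ neighbours of each colour in $K'$. Discard the $o(n^2)$ edges that are monochromatic or enter colour $0$.

For each $c\ne0$, the remaining edges of $K'$ along which the colour increases by $c$ form an acyclic digraph. By K\"onig's theorem it splits into at most $\kappa/p+n^{2/3}$ linear forests. In total we have at most $\kappa+o(n)$ forests with $\kappa n-o(n^2)$ edges. So the $r$ largest, say $L_1,\dots,L_r$, each have $n-o(n)$ edges.

Fix a path of nonzero value in each $M_j$. Delete from $L_j$ the $o(n)$ edges that meet this path or an edge of $M_j$. Then the $M_j\cup L_j$ are edge-disjoint linear forests, and they still satisfy (i)--(iii) of Lemma~\ref{forests}.

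\subsection{Closing the forests}
For $j=1,\dots,r$ in turn, we replace $M_j\cup L_j$ by a Hamilton cycle using at most $2\nu n$ new edges, keeping the $r$ cycles and forests edge-disjoint. Suppose that $j$ is the first round in which this is impossible.

Let $H_i'$ consist of the edges of $H_i$ not in any of the current $r$ cycles and forests. Each of these uses at most one edge at each copy, so $H_i'$ has minimum degree at least $\eps n/2$. Hence both sets of any sparse cut of $H_i'$ would have size at least $\eps n/4$. But at most $2\nu nr+o(n^2)\le\nu n^2+o(n^2)$ edges of $\Gamma$ have been used. So $H_i'$ is expanding.

Delete each edge of $L_j$ independently with probability $\nu$, and let $R$ be what remains of $M_j\cup L_j$. Let $H_i''$ be the subgraph of $H_i'$ induced by the copies not covered by $R$. Its two classes have equal size. By the Chernoff bound, with high probability this size is $\nu n/2+o(n)$ and $H_i''$ has minimum degree $\Omega(n)$.

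We may also assume that $H_i''$ is expanding. To see this, ignore the $o(n)$ copies not covered by $L_j$. Before the random deletion, apply Szemer\'edi's Regularity Lemma to $H_i'$, with a parameter tending to zero so slowly that there are at most $\log n$ clusters. With high probability $H_i''$ contains a proportion $\nu+o(1)$ of each cluster. Given a sparse cut $(S',T')$ of $H_i''$, enlarge its intersection with each cluster by a factor $(1-o(1))/\nu$. The resulting sets satisfy $|S|+|T|\ge n/2-o(n)$, and regularity gives
\[e_{H_i'}(S,T)=\nu^{-2}e_{H_i'}(S',T')+o(n^2)=o(n^2).\]
This contradicts the expansion of $H_i'$.

Thus Lemma~\ref{link} applies to $H_1''$ and $H_2''$. Add any perfect matching $\mu_2$ of $H_2''$ to $R$. The result consists of some cycles and some paths that start and end on side $1$. By Lemma~\ref{link}, a perfect matching $\mu_1$ of $H_1''$ joins all these paths into one cycle $C$.

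The path of nonzero value in $R$ has one end on each side. So it lies on $C$, and $C$ contains an edge of $\mu_2$. Every other cycle also contains an edge of $\mu_2$, since $R$ is a forest. Therefore $R\cup\mu_1$ is a linear forest whose paths start and end on side $2$. A second application of Lemma~\ref{link} joins them into a Hamilton cycle. It has $\nu n+o(n)$ new edges, contrary to the choice of $j$. This proves Lemma~\ref{cutcase}.\qed

\section{Proofs of the theorems}

In each proof we take a sequence of counterexamples. If it is not expanding, we pass to a subsequence with a sparse cut.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=\lfloor k/2\rfloor+1$. If $G$ has a sparse cut, apply Lemma~\ref{cutcase}(a) with $\eps=\beta/3$. Otherwise, by Lemma~\ref{expcase}, it suffices to find an $r$-factor. If there is none, some pair $(S,T)$ has $e(S,T)<rt$, where $t=t(S,T)>0$. Lemma~\ref{count}(ii) then gives $|S|,|T|>n/2$ and $t<4$. So $(S,T)$ is a sparse cut, a contradiction.
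\end{proof}

\begin{proof}[Proof of Theorem~\ref{each}]
It suffices to find $r=\lfloor\min\{\reg(G),k\}-\eps n\rfloor$ cycles for each fixed $\eps<\beta/10$. By Lemma~\ref{count} we have $r\ge\eps n$. Now apply Lemma~\ref{expcase} or Lemma~\ref{cutcase}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
Write $\delta=\delta^0(G)$. For (ii), let $r=\reg(G)$, which is $\Omega(n)$ by~\eqref{formula}. If $r\ge n/2+\Omega(n)$, then every $r$-factor is expanding and Theorem~\ref{robust}(ii) applies. So assume that $r\le n/2+o(n)$.

Let $(S,T)$ be tight with $|S|\le|T|$, and define $s,q,t$ as in Lemma~\ref{count}. Then $t\ge-o(n)$ and $t+q=s=\Omega(n)$. Also
\[e(S,T)-rt\ge s(\delta-q)-rt=(\delta-r)t+(\delta-s)q.\]
If $s\le n/2+o(n)$, the right side is $\Omega(n^2)$. If $|T|>n/2+r$, then $\delta-q\ge r+\eps n$, so the middle expression is $\Omega(n^2)$. Both contradict tightness. Thus~\eqref{tight} holds and Lemma~\ref{expfactor} applies.

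For (i), only the inequality $\ham(G)\ge\reg(n,\delta)$ needs proof. By (ii) we may assume that $\delta=n/2+o(n)$. Then $r=\reg(n,\delta)=n/4+o(n)$ by~\eqref{formula}, and $G$ has an $r$-factor and satisfies $(N_{h-1})$. Apply Lemma~\ref{expcase}, or Lemma~\ref{cutcase}(c) with $\eps=1/5$.
\end{proof}

\section{A concluding remark}

For expanding digraphs satisfying $(N_k)$, Lemma~\ref{expcase} gives the exact value $\ham(G)=\reg(G)$ whenever $\reg(G)\le k-\Omega(n)$. In the presence of a sparse cut we prove this only up to $o(n)$. One reason is that we never use an edge between two free copies, whereas a largest factor may need such edges. It would be interesting to know whether $\ham(G)\ge\min\{\reg(G),k+1\}$ for every large digraph satisfying $(N_k)$ with $k$ linear in $n$. Our method needs $k$ to be linear, so it does not reduce the error term in the degree condition of Theorem~\ref{old}.

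\end{document}
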